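\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[top=2.2cm,bottom=2.2cm,left=2.6cm,right=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hh}{\mathcal H}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\spex}{\operatorname{spex}}
\newcommand{\ex}{\operatorname{ex}}

\renewenvironment{abstract}
  {\par\noindent\textbf{\abstractname.}\ \ignorespaces}
  {\par\medskip}

\title{\bfseries\Large Spectral extremal hypergraphs without a Berge cycle of given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

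\begin{document}
\maketitle

\begin{abstract}
Let $r\ge3$ and $k\ge\max\{r,4\}$. For all large $n$, we find the unique $n$-vertex $r$-uniform hypergraph of largest adjacency-tensor spectral radius that has no Berge cycle of length exactly $k$. This is the hypergraph counterpart of the spectral even cycle theorem of Cioab\u a, Desai and Tait, and it covers odd lengths as well. For $4\le k<r<(k-1)\lfloor k/2\rfloor$, every extremal hypergraph is a sunflower up to boundedly many edges. The same conclusions hold for the $p$-spectral radius whenever
\[
r\le p<(\min\{r,k\}-1)\lfloor k/2\rfloor ,
\]
and this threshold cannot be raised when $k\in\{4,5,6,7,10,11\}$ and $r\le 2k-2$. The main tool is an unbalanced form of the Gy\H{o}ri--Lemons theorem.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords.}} Uniform hypergraph; Berge cycle; Even cycle problem; Spectral Tur\'an problem}

\smallskip
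\noindent{\small\textbf{\textit{AMS subject classifications.}} 05C50, 05C35, 05C65}

\section{Introduction}

An \emph{$r$-graph} is a hypergraph, without repeated edges, in which every edge has $r$ vertices. Let $F$ be a graph. An $r$-graph $\Hh$ contains a \emph{Berge-$F$} if $V(F)$ can be identified with a set of vertices of $\Hh$, the \emph{base vertices}, so that the edges of $F$ lie in pairwise distinct edges of $\Hh$. These edges of $\Hh$ \emph{represent} the edges of $F$. If there is no such copy, then $\Hh$ is \emph{Berge-$F$-free}.

Bondy and Simonovits \cite{BS} proved that $\ex(n,C_{2\ell})=O(n^{1+1/\ell})$. Gy\H{o}ri and Lemons \cite{GL} showed that for $r\ge3$ and $k\ge4$, odd or even, an $n$-vertex Berge-$C_k$-free $r$-graph has $O(n^{1+1/\lfloor k/2\rfloor})$ edges; see also Jiang and Ma \cite{JM}. For most $k$ it is unknown whether these exponents are correct.

We study the spectral form of this problem. For a nonnegative vector $x$ and a vertex set $A$, let $x_A=\prod_{v\in A}x_v$ be the \emph{weight} of $A$. The \emph{$p$-spectral radius} \cite{KLM,Nik14} of an $r$-graph $\Hh$ is
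\[
\rho_p(\Hh):=\max\{P_{\Hh}(x):x\ge0,\ \|x\|_p=1\},
\qquad
P_{\Hh}(x):=r\sum_{e\in E(\Hh)}x_e .
\]
The number $\rho(\Hh):=\rho_r(\Hh)$ is the spectral radius of the adjacency tensor \cite{CD}, while $\rho_p(\Hh)\to r\,e(\Hh)$ as $p\to\infty$. Let $\spex_{r,p}(n,F)$ be the maximum of $\rho_p$ over $n$-vertex Berge-$F$-free $r$-graphs, and put $\spex_r=\spex_{r,r}$.

For graphs, Gao and Hou \cite{GH} found the spectral extremal graphs when all cycles of length at least $k$ are forbidden. Nikiforov \cite{Nik10} had conjectured the answer for a single even cycle, and Cioab\u a, Desai and Tait \cite{CDT} proved his conjecture. See \cite{KLSWZ} for the range of $n$, and \cite{BDT} for a general theory of sparse forbidden graphs.

For hypergraphs, the bounds we know of for a single Berge cycle assume that the hypergraph is \emph{linear}, that is, any two edges share at most one vertex. They are due to Hou, Chang and Cooper \cite{HCC}, Wang and Yu \cite{WY}, and She, Fan and Kang \cite{SFK}. The work closest to ours is that of Feng, Lu and Wu \cite{FLW}, who obtained the analogue of the Gao--Hou theorem: they determined the extremal $r$-graph when all Berge cycles of length at least $k$ are forbidden and $k\ge2r+1$. Their proof rests on the linear edge bound of F\"uredi, Kostochka and Luo \cite{FKL}. If only one length is forbidden, the number of edges can be superlinear, and its maximum is in general not known even up to a constant factor.

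In this paper we forbid one length only. Fix $r\ge3$ and $k\ge4$, and put
\[
\ell:=\Bigl\lfloor\frac k2\Bigr\rfloor,\quad
s:=\Bigl\lfloor\frac{k-1}2\Bigr\rfloor,\quad
q:=\min\{r,k\}-1,\quad t:=r-q,\quad \sigma:=\max\{s,q\}.
\]
Thus $t=1$ exactly when $k\ge r$. Also $\sigma=s\ge r$ if $k>2r$, and $\sigma=q$ otherwise. Choose a $\sigma$-set $S$, the \emph{core}, in a set of $n$ vertices, and call the other vertices \emph{outside} vertices. The $r$-graph $\Ee_{n,k}^{(r)}$ has the following edges.
\begin{itemize}
\item[(a)] If $k>2r$ is odd: all $r$-sets with at most one outside vertex.
\item[(b)] If $k>2r$ is even: all $r$-sets with at most one outside vertex, and all $r$-sets whose outside part is one fixed pair.
\item[(c)] If $r\le k\le2r$ and $(r,k)\notin\{(3,5),(4,8)\}$: all $r$-sets containing $S$, and all $r$-subsets of one fixed $(k-1)$-set containing $S$.
\item[(d)] If $(r,k)\in\{(3,5),(4,8)\}$: all $r$-sets containing $S$, and a largest possible family of pairwise disjoint $r$-sets of outside vertices.
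\item[(e)] If $k<r$: the sets $S\cup Q$, where $Q$ runs over $\lfloor(n-k+1)/t\rfloor$ pairwise disjoint $t$-sets of outside vertices.
\end{itemize}

\begin{theorem}\label{thm:main}
Fix $r\ge3$ and $k\ge4$, and let $n$ be sufficiently large. Let $\Hh$ have the largest spectral radius among all $n$-vertex Berge-$C_k$-free $r$-graphs.
\begin{itemize}
\item[(i)] If $k\ge r$, then $\Hh\cong\Ee_{n,k}^{(r)}$.
\item[(ii)] If $k<r<(k-1)\ell$, then $\Hh$ is a copy of $\Ee_{n,k}^{(r)}$ together with $O(1)$ further edges. There are no further edges if the remainder of $n-k+1$ modulo $t$ is less than $k-1$, which is always so when $r\le2k-2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
In both cases of Theorem~\ref{thm:main},
\[
\spex_r(n,C_k)=\left[\binom{\sigma}{q}\Bigl(\frac{q}{\sigma t}\Bigr)^{q/r}+o(1)\right]n^{q/r}.
\]
\end{corollary}

Constructions (a) and (b) are those of \cite{FLW}, and they have no Berge cycle of length at least $k$. Hence Theorem~\ref{thm:main} contains the main theorem of that paper. The two sporadic constructions in (d) do have longer cycles, so the two problems do not always have the same answer.

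The condition $r<(k-1)\ell$ is one instance of a threshold between the spectral problem and the edge problem.

\begin{theorem}\label{thm:p}
Fix $r\ge3$, $k\ge4$ and a real number $p\ge r$.
\begin{itemize}
\item[(i)] If $p<q\ell$, then Theorem~\ref{thm:main} holds with $\rho_p$ in place of $\rho$, and $\spex_{r,p}(n,C_k)=\Theta(n^{1-t/p})$.
\item[(ii)] If $p>q\ell$, then $\spex_{r,p}(n,C_k)=O(n^{1+1/\ell-r/p})$. For $p=q\ell$ this holds with an extra factor $\log n$.
\item[(iii)] If $k\in\{4,5,6,7,10,11\}$ and $r\le2k-2$, then $\spex_{r,p}(n,C_k)=\Omega(n^{1+1/\ell-r/p})$. For these $r$ and $k$, the conclusion of {\rm(i)} therefore fails for every $p>q\ell$.
\end{itemize}
\end{theorem}

When $k\ge r$ we have $r<(r-1)\ell$, so Theorem~\ref{thm:main} is the case $p=r$ of part (i). A similar transition for sums of powers of degrees was found by F\"uredi and K\"undgen \cite{FK} and by Gao, Liu, Ma and Pikhurko \cite{GLMP}.

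Our replacement for the linear edge bound is the following theorem. Its case $a=n$ is the Gy\H{o}ri--Lemons theorem, which we do not use.

\begin{theorem}\label{thm:cover}
Fix $r\ge3$ and $k\ge4$. If an $n$-vertex Berge-$C_k$-free $r$-graph has a set of $a$ vertices meeting every edge, then it has $O(na^{1/\ell})$ edges.
\end{theorem}

The argument has three parts. Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}; the substantial case is that of odd $k$. Section~\ref{sec:asym} applies it at every dyadic scale of an optimal vector, which shows that the leading term comes from edges with $q$ vertices in a bounded set. From there we follow the plan of \cite{FLW}, classifying links over the bounded set to obtain the asymptotic formula and a stability statement. Section~\ref{sec:exact} removes the remaining defective vertices by a rescaling argument and identifies the lower-order edges. Finally, Section~\ref{sec:other} gives an asymptotic formula for every bipartite $F$ in which one vertex meets all cycles, and treats the Berge triangle in $3$-graphs.

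\section{Preliminaries}

Implicit constants depend only on $r$, $p$ and the forbidden graph, unless a subscript shows otherwise. We write $e_q$ for the $q$th elementary symmetric polynomial. A nonnegative unit vector attaining $\rho_p(\Hh)$ is \emph{optimal}. Such a vector also maximizes $P_{\Hh}$ on the whole unit sphere, so for $p>1$ Lagrange multipliers give
\begin{equation}\label{eq:eigen}
\rho_p(\Hh)\,x_v^{p-1}=\sum_{e\ni v}x_{e\setminus\{v\}}\qquad\text{for every vertex }v.
\end{equation}

A \emph{sunflower} is a family of sets any two of which intersect in the same set, its \emph{kernel}; the differences with the kernel are its \emph{petals}. By the Erd\H{o}s--Rado lemma \cite{ER}, any family of more than $r!(m-1)^r$ sets of size $r$ contains a sunflower with $m$ petals.

\begin{lemma}\label{lem:kernel}
In a Berge-$C_k$-free hypergraph, every $k$-set lies in fewer than $k$ edges. If a $(k-1)$-set $A$ lies in at least $k$ edges, then these edges form a sunflower with kernel $A$.
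\end{lemma}

\begin{proof}
The first assertion is immediate. Suppose that two edges containing $A$ share a vertex $y\notin A$. Take a cycle on $A\cup\{y\}$, represent its two pairs at $y$ by these two edges, and represent the other pairs by $k-2$ further edges containing $A$. This is a Berge-$C_k$.
\end{proof}

\begin{lemma}\label{lem:assign}
Let $F$ be a graph such that $F-v_0$ is a forest, and put $K=2^{|V(F)|}+e(F)$. Let $u$ be a vertex of a Berge-$F$-free $r$-graph. Then each edge $e\ni u$ can be assigned to a vertex of $e\setminus\{u\}$ so that no vertex receives more than $K$ edges.
\end{lemma}

\begin{proof}
It suffices to find, in every nonempty family of edges through $u$, a vertex $v\ne u$ lying in between $1$ and $K$ members. Indeed, we may then assign these members to $v$, delete them and repeat.

Suppose instead that every covered vertex $v\ne u$ lies in more than $K$ members. As long as at most $|V(F)|$ vertices and at most $e(F)$ members have been used, each such $v$ lies in an unused member containing an unused vertex. Hence we can greedily build a Berge-$(F-v_0)$ whose base vertices avoid $u$. Place $v_0$ at $u$, and represent each edge $v_0w$ of $F$ by an unused member through $w$. This gives a Berge-$F$, a contradiction.
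\end{proof}

For a $q$-graph $\Ll$, let $\Ll*m$ be the $(q+1)$-graph with edges $A\cup\{y\}$, where $A\in\Ll$ and $y$ is one of $m$ new vertices. Feng, Lu and Wu \cite{FLW} found a long Berge cycle in such a hypergraph by means of an auxiliary complete multipartite graph. We refine their argument to prescribe the length.

\begin{lemma}\label{lem:cone}
Let $q\ge2$, and let $\Ll$ be a $q$-graph with at least two edges, covering $\nu$ vertices. If $4\le k\le2\nu$, then $\Ll*k$ contains a Berge-$C_k$, unless $\Ll$ consists of two disjoint edges and $k=4q-1$.
\end{lemma}

\begin{proof}
Partition the covered vertices into classes as follows. The vertices of degree one in a given edge form a class, and every other vertex is a class by itself. A class of the first kind has at most $q$ vertices and misses another edge. So every class has size at most $\nu/2$.

Consider a cyclic sequence of $j\ge2$ distinct covered vertices, and reserve a different new vertex $y$ for each of its $j$ gaps. If the two ends of a gap lie in different classes, then they lie in distinct edges of $\Ll$, so we can \emph{fill} the gap by inserting $y$ as a base vertex. If they lie in a common edge $A$, we can \emph{bridge} the gap by the edge $A\cup\{y\}$. If each gap is filled or bridged, we obtain a Berge cycle whose length is $j$ plus the number of filled gaps.

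Suppose first that there are at least three classes, and let $j=\lfloor k/2\rfloor\le\nu$. The sum of $\min\{|P|,\lfloor j/2\rfloor\}$ over the classes $P$ is at least $j$. Indeed, it equals $\nu$ if no class is larger than $\lfloor j/2\rfloor$, is at least $\lfloor j/2\rfloor+\lceil\nu/2\rceil$ if exactly one is, and is at least $2\lfloor j/2\rfloor+1$ otherwise. So we can choose $j$ vertices, at most $j/2$ from each class. By Dirac's theorem, or trivially if $j=2$, they have a cyclic order in which consecutive vertices lie in different classes. Filling all gaps settles even $k$.

If $k$ is odd, then $j<\nu$. We may assume that some edge contains a chosen vertex $a$ and an unchosen vertex $w$. For if not, we replace one chosen vertex by an unchosen one; it shares no class with the other chosen vertices, and any edge through it is then as required. Insert $w$ between $a$ and its successor $a^+$. If $w$ and $a^+$ lie in different classes, bridge $aw$ and fill $wa^+$. Otherwise fill $aw$ and bridge $wa^+$. Filling all other gaps gives length $2j+1=k$.

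Now suppose that there are exactly two classes. Both have size $\nu/2>1$, so $\Ll$ consists of two disjoint edges. For $1\le i\le q$ and $2i\le j\le2q$, there is a cyclic sequence of $j$ vertices that changes class exactly $2i$ times. This gives all lengths in $[4i,2q+2i]$. These intervals cover every integer in $[4,4q]$ except $4q-1$.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $k\ge r$, $M\ge\sigma$ and $x_1\ge\dots\ge x_M\ge0$. If $\Ll\subseteq\binom{[M]}q$ and $\Ll*k$ is Berge-$C_k$-free, then $\sum_{A\in\Ll}x_A\le e_q(x_1,\dots,x_\sigma)$.
\end{corollary}

\begin{proof}
This is clear if $\Ll$ covers at most $\sigma$ vertices. Otherwise Lemma~\ref{lem:cone} shows that $\Ll$ consists of two disjoint edges $A,A'$ and that $\sigma=2q-1$. Say the vertex of $A\cup A'$ with the smallest coordinate lies in $A'$, and replace it in $A'$ by a vertex of $A$. The sum does not decrease, and we obtain two distinct $q$-sets covering $\sigma$ vertices.
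\end{proof}

\section{An unbalanced edge bound}\label{sec:cover}

If $\ex(n,F)=O(n^{1+\gamma})$ and $a\le n$, then every $F$-free bipartite graph $\Gamma$ with parts of sizes at most $a$ and at most $n$ satisfies
\begin{equation}\label{eq:split}
e(\Gamma)=O(na^{\gamma}).
\end{equation}
To see this, cut the second part into $\lceil n/a\rceil$ sets of size at most $a$. We first reduce Theorem~\ref{thm:cover} to triple systems.

\begin{lemma}\label{lem:triples}
Let $F-v_0$ be a forest, let $\Hh$ be a Berge-$F$-free $r$-graph with $r\ge3$, and let $W$ meet every edge of $\Hh$. Then there is a Berge-$F$-free $3$-partite $3$-graph $\Tt$ with parts $V_1\subseteq W$ and $V_2,V_3\subseteq V(\Hh)$ such that $e(\Hh)=O(e(\Tt))$ and every pair in $V_1\times V_2$ lies in at most one triple. In particular, the covered pairs in $V_1\times V_2$ form an $F$-free graph with $e(\Tt)$ edges.
\end{lemma}

\begin{proof}
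For each edge $e$ choose $u_e\in e\cap W$. By Lemma~\ref{lem:assign}, we can choose $v_e\in e\setminus\{u_e\}$ so that each ordered pair $(u_e,v_e)$ arises at most $K$ times. Keep one edge for each pair that arises, and choose a third vertex $w_e\in e$. Some colouring of the vertices gives $u_e,v_e,w_e$ the colours $1,2,3$, respectively, for at least $1/27$ of the kept edges. Let $\Tt$ consist of the corresponding triples $\{u_e,v_e,w_e\}$. They lie in distinct edges of $\Hh$, so $\Tt$ is Berge-$F$-free.
\end{proof}

The next lemma is the heart of the odd case. Its recursively defined families of paths are modelled on the methods of Faudree and Simonovits \cite{FS} and of Conlon, Janzer and Lee \cite{CJL}. The additional point is that a triple offers two ways of extending a path, and that if both fail, the triple closes an odd cycle.

\begin{lemma}\label{lem:linear}
Let $k=2\ell+1\ge5$. Let $\Tt$ be a linear Berge-$C_k$-free $3$-graph with minimum degree $d\ge1$, and let $W$ meet every triple. Then $d=O(|W|^{1/\ell})$.
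\end{lemma}

\begin{proof}
In this proof a \emph{path} is the sequence $v_0\dots v_j$ of base vertices of a Berge path. By linearity, it determines the representing triples.

We define families $\Pp_1,\dots,\Pp_\ell$ and constants $f_1\le\dots\le f_\ell$. Each $\Pp_j$ will consist of paths of length $j$, and at most $f_j$ of them will have given first and last vertices. Let $\Pp_1$ consist of all paths of length one, and put $f_1=1$. For $2\le j\le\ell$, put
\[
K_j:=6k\ell f_{j-1}^2+1,\qquad f_j:=K_jf_{j-1},
\]
and let $\Aa_j$ be the family of paths of length $j$ whose two subpaths of length $j-1$ belong to $\Pp_{j-1}$.

For a vertex $u$, form a bipartite graph $\Gamma_j(u)$ on a left and a right copy of $V(\Tt)$. Join $w$ on the left to $v$ on the right if some path of $\Aa_j$ starts at $u$ and ends with $w,v$. Delete vertices of current degree less than $K_j$ one at a time, for as long as possible. An edge is \emph{left-deleted} or \emph{right-deleted} according to the side of the vertex with which it is deleted; the remaining vertices and edges \emph{survive}. Let $\Pp_j$ consist of those paths $u\dots wv$ in $\Aa_j$ for which $wv$ is right-deleted in $\Gamma_j(u)$.

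For given $u$ and $v$ there are fewer than $K_j$ choices of $w$, so $f_j$ has the required property. By induction, every proper subpath of length $i\ge1$ of a member of $\Aa_j$ belongs to $\Pp_i$.

\medskip
\noindent\emph{Claim 1. Let $v$ be a surviving right vertex of $\Gamma_j(u)$, let $0\le h\le\ell-j$, and let $|X|\le3k$. Then some path of length $j+2h$ from $u$ to $v$ has no interior vertex in $X$.}

\smallskip
We first treat $h=0$, allowing $|X|\le6k$. At least $K_j$ paths of $\Aa_j$ go from $u$ to $v$. At most $f_{j-1}^2$ of them have a given vertex in a given interior position. By the choice of $K_j$, one of them has no interior vertex in $X$.

For $h\ge1$, follow surviving edges from $z_0=v$ through vertices $z_1,\dots,z_{2h}$. Choose each new vertex outside $X\cup\{u\}$ and outside all triples used so far. This is possible because at most $6k<K_j$ vertices are excluded. Now $z_{2h}$ is a surviving right vertex. By the first case, it is joined to $u$ by a path of length $j$ whose interior avoids $X$ and all triples used so far. Since $j\ge2$, each triple of this path contains an interior vertex and is therefore new. Joining the two paths proves the claim.

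\medskip
\noindent\emph{Claim 2. For $1\le j<\ell$, every path $P=v_0\dots v_j$ in $\Pp_j$ extends at $v_j$ to at least $d-C$ members of $\Pp_{j+1}$, where $C=\ell+K_2+\dots+K_\ell$.}

\smallskip
Consider the triples $e=\{v_j,y,z\}$. Discard $e$ if $y$ or $z$ lies on $P$. Also discard it if, for some $i<j$, one of the pairs $v_jy$ and $v_jz$ is left-deleted in $\Gamma_{j-i+1}(v_i)$. By linearity, at most $C$ triples are discarded. For each remaining triple, $Py$ and $Pz$ are paths, and it suffices to show that one of them lies in $\Pp_{j+1}$.

Suppose that neither does. Let $i$ be the largest index with $v_i\dots v_jy\notin\Pp_{j-i+1}$. Then $i<j$, and this path belongs to $\Aa_{j-i+1}$. Its last pair is neither right-deleted nor left-deleted, so $y$ is a surviving right vertex of $\Gamma_{j-i+1}(v_i)$. Define $i'$ for $z$ in the same way. By symmetry, assume that $i'\le i$, and put $h=\ell-(j-i'+1)\ge0$.

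By Claim 1, there is a path $P_1$ of length $j-i+1$ from $v_i$ to $y$ whose interior avoids $e$ and the triples of $P$. By Claim 1 again, there is a path $P_2$ of length $j-i'+1+2h$ from $v_{i'}$ to $z$ whose interior avoids $e$ and the triples of $P_1$ and of $v_{i'}\dots v_i$. Every triple of $P_1$ or $P_2$ contains an interior vertex of that path, so all the triples involved are distinct. Hence $v_{i'}\dots v_i$, $P_1$, the pair $yz$ and $P_2$ form a Berge cycle of length
\[
(i-i')+(j-i+1)+1+(j-i'+1+2h)=2\ell+1 .
\]
This contradiction proves the claim.

\medskip
Let $m=|V(\Tt)|$, and assume that $d>C$. Each of the at least $dm/3$ triples gives a member of $\Pp_1$ starting in $W$. Counting the members of $\Pp_\ell$ that start in $W$, we obtain
\[
\frac{dm}{3}(d-C)^{\ell-1}\le f_\ell\,|W|\,m,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Take $\Tt$ from Lemma~\ref{lem:triples} with $F=C_k$. If $k=2\ell$, the result follows from \eqref{eq:split} and the Bondy--Simonovits theorem.

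Let $k=2\ell+1$. Call a triple \emph{heavy} if one of its two pairs meeting $V_3$ lies in more than $2\ell$ triples. Let $\Gamma$ be the graph formed by the $V_1V_2$-pairs of the heavy triples. Suppose that $\Gamma$ contains a $C_{2\ell}$, and let $uv$ be one of its edges, with triple $uvw$. Say $uw$ lies in more than $2\ell$ triples. Replace $uv$ by the path $u,w,v$, representing $wv$ by $uvw$ and $uw$ by a triple not used on the cycle. This gives a Berge-$C_k$. Hence $\Gamma$ is $C_{2\ell}$-free, and by \eqref{eq:split} there are $O(na^{1/\ell})$ heavy triples.

Every other triple shares a pair with fewer than $4\ell$ triples. So at least a $1/(4\ell)$ fraction of the non-heavy triples form a linear $3$-graph. By Lemma~\ref{lem:linear}, each of its nonempty subhypergraphs has a covered vertex of degree $O(a^{1/\ell})$. It therefore has $O(na^{1/\ell})$ triples.
\end{proof}

\section{Asymptotics and stability}\label{sec:asym}

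Fix $p\ge r$, and put
\[
\theta:=1-\frac tp\in(0,1),\qquad
\alpha:=\Bigl(\frac q{r\sigma}\Bigr)^{1/p},\qquad
\Lambda:=\frac rt\binom\sigma q\alpha^q\Bigl(\frac tr\Bigr)^{t/p}.
\]
For $p=r$, the number $\Lambda$ is the constant in Corollary~\ref{cor:main}.

\begin{lemma}\label{lem:lower}
The $r$-graph $\Ee_{n,k}^{(r)}$ is Berge-$C_k$-free, and $\rho_p(\Ee_{n,k}^{(r)})\ge(\Lambda-o(1))n^\theta$.
\end{lemma}

\begin{proof}
In (a), no two outside base vertices of a Berge cycle are consecutive, so its length is at most $2s$. In (b), at most one pair of them is consecutive, so its length is at most $2s+1$. In (c) and (e), fewer than $k$ vertices have degree at least two.

In (d) we have $k=3q-1$, and an outside base vertex must use both of its edges. Thus the outside base vertices occur in consecutive pairs, each flanked by core vertices. A cycle with $j$ such pairs and $i$ core vertices has length $2j+i$, where $j\le i\le q$. This is $3q$ if $j=q$, and at most $3q-2$ otherwise.

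For the lower bound, give the core vertices the coordinate $\alpha$ and the others the coordinate $(t/(rn))^{1/p}$. This vector has norm at most one, and there are $\binom\sigma q\lfloor(n-\sigma)/t\rfloor$ edges with exactly $q$ core vertices. They contribute $(\Lambda-o(1))n^\theta$.
\end{proof}

For the rest of this section, $\Hh$ is a Berge-$C_k$-free $r$-graph on $[n]$, with an optimal vector $x_1\ge\dots\ge x_n$. In particular, $x_i\le i^{-1/p}$. List the vertices of each edge as $v_1<\dots<v_r$. For $I\le J$ we have
\begin{equation}\label{eq:count}
\bigl|\{e\in E(\Hh):v_1\le I,\ v_{q+1}\le J\}\bigr|=O(JI^{1/\ell}).
\end{equation}
Indeed, the distinct sets $\{v_1,\dots,v_{q+1}\}$ arising from these edges form a Berge-$C_k$-free $(q+1)$-graph on $[J]$ whose edges all meet $[I]$. By Lemma~\ref{lem:kernel}, each such set arises fewer than $k$ times. So \eqref{eq:count} follows from Theorem~\ref{thm:cover}.

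\begin{lemma}\label{lem:local}
If $p<q\ell$, then there is a constant $\delta>0$ such that, for every $M\ge1$, the edges with $v_q\ge M$ have total weight $O(M^{-\delta}n^\theta)$. In particular, $\rho_p(\Hh)=O(n^\theta)$.
\end{lemma}

\begin{proof}
Let $0\le\delta\le1/p$. For powers of two $I\le J\le n$, consider the edges with $I\le v_1<2I$, $J\le v_{q+1}<2J$ and $v_q\ge M$. Each has weight at most
\[
I^{-(q-1)/p}\max\{I,M\}^{-1/p}J^{-t/p}\le M^{-\delta}I^{\delta-q/p}J^{-t/p}.
\]
By \eqref{eq:count}, the total weight in question is
\begin{equation}\label{eq:dyadic}
O\Bigl(M^{-\delta}\sum_{I\le J\le n}I^{1/\ell+\delta-q/p}J^{\theta}\Bigr),
\end{equation}
where $I$ and $J$ range over powers of two. Choose $\delta>0$ so that the exponent of $I$ is negative, and sum the two geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}(ii) and (iii)]
The estimate \eqref{eq:dyadic} is valid for every $p\ge r$. With $\delta=0$ and $M=1$, it gives (ii), since $\theta+1/\ell-q/p=1+1/\ell-r/p$.

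For (iii) we use the usual blow-up construction. For $\ell\in\{2,3,5\}$, incidence graphs of generalized polygons give bipartite graphs of girth $2\ell+2>k$ with $m$ vertices and $\Omega(m^{1+1/\ell})$ edges \cite{Ben}. Replace the vertices of the two sides by disjoint sets of sizes $\lceil r/2\rceil$ and $\lfloor r/2\rfloor$, respectively, and replace each edge by the union of its two sets. The base vertices of a Berge-$C_k$ cannot all lie in one set, because $\lceil r/2\rceil<k$. The steps between different sets would then form a closed trail of length at most $k$ in the graph, which is impossible. The constant vector now gives $\rho_p=\Omega(n^{1+1/\ell-r/p})$. This exponent exceeds $1-t/p$ when $p>q\ell$.
\end{proof}

From now until the end of Section~\ref{sec:exact}, we assume that $r\le p<q\ell$.

\begin{lemma}\label{lem:mainedges}
Fix $M>\sigma$. There are a family $\Qq$ of pairwise disjoint $t$-subsets of $[n]\setminus[M]$, and families $\Ll_Q\subseteq\binom{[M]}q$ for $Q\in\Qq$, with the following properties.
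\begin{itemize}
\item[(i)] The sets $A\cup Q$ with $Q\in\Qq$ and $A\in\Ll_Q$ are edges. They include all but $O_M(1)$ of the edges with at least $q$ vertices in $[M]$.
\item[(ii)] For every $Q\in\Qq$, we have $w_Q:=\sum_{A\in\Ll_Q}x_A\le e_q(x_1,\dots,x_\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:count}, only $O_M(1)$ edges have more than $q$ vertices in $[M]$. Consider the edges $A\cup Q$ with $A\in\binom{[M]}q$ and $Q\cap[M]=\varnothing$.

If $t=1$, let $\Ll_{\{y\}}$ consist of all $A\in\binom{[M]}q$ for which $A\cup\{y\}$ is an edge. Discard the $O_M(1)$ vertices $y$ whose family occurs fewer than $k$ times. Corollary~\ref{cor:cone} applies to all the others.

If $t\ge2$, then $q=\sigma=k-1$. Discard the edges whose set $A$ occurs fewer than $k$ times. By Lemma~\ref{lem:kernel}, the remaining edges with a given $A$ form a sunflower with kernel $A$. We claim that for $A\ne A'$, at most $2t$ vertices lie in petals of both sunflowers. Otherwise, two such vertices $y,y'$ lie in different petals of each sunflower. Choose $a'\in A'\setminus A$ and distinct $a_1,\dots,a_{k-3}\in A$. Then
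\[
y,\ a',\ y',\ a_1,\dots,a_{k-3}
\]
is the base sequence of a Berge-$C_k$: the four edges through $y$ and $y'$ represent the pairs at these vertices, and further edges containing $A$ represent the rest. This proves the claim. After discarding $O_M(1)$ more edges, all petals are pairwise disjoint. Each $\Ll_Q$ then has a single member, and (ii) is clear.
\end{proof}

Put $S=[\sigma]$. A $t$-set $Q$ of outside vertices is a \emph{cell} if $A\cup Q\in E(\Hh)$ for every $A\in\binom Sq$; these edges are the \emph{cell edges} of $Q$. An outside vertex is \emph{good} if it lies in a cell, and \emph{bad} otherwise. Let $G$ and $B$ be the sets of good and bad vertices.

\begin{theorem}\label{thm:stability}
Consider a sequence of Berge-$C_k$-free $r$-graphs $\Hh$ with $n\to\infty$ and $\rho_p(\Hh)\ge(\Lambda-o(1))n^\theta$. Then
\[
\rho_p(\Hh)=(\Lambda+o(1))n^\theta,\qquad x_i\to\alpha\ \ (i\in S),\qquad |B|=o(n).
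\]
\end{theorem}

\begin{proof}
It suffices to consider subsequences along which $x_i\to a_i$ for $i\le\sigma+1$ and $|G|/n\to\xi$. Put $\tau=\sum_{i\le\sigma}a_i^p$ and $E=e_q(a_1,\dots,a_\sigma)$. Fix $M>\sigma$. The AM--GM inequality gives $x_Q\le(t^{-1}\sum_{y\in Q}x_y^p)^{t/p}$. Hence Lemmas~\ref{lem:local} and \ref{lem:mainedges}, together with H\"older's inequality, yield
\begin{equation}\label{eq:master}
\frac{\rho_p(\Hh)}r\le
\Bigl(\sum_{Q\in\Qq}w_Q^{1/\theta}\Bigr)^{\theta}
\Bigl(\frac{1-\tau-a_{\sigma+1}^p+o(1)}t\Bigr)^{t/p}
+O(M^{-\delta}n^\theta)+O_M(1).
\end{equation}
We have $|\Qq|\le n/t$ and $w_Q\le E+o(1)$. Letting first $n$ and then $M$ tend to infinity, we get
\[
\Lambda\le\limsup\frac{\rho_p(\Hh)}{n^\theta}
\le\frac rtE\,(1-\tau-a_{\sigma+1}^p)^{t/p}
\le\frac rt\binom\sigma q\Bigl(\frac\tau\sigma\Bigr)^{q/p}(1-\tau)^{t/p}\le\Lambda .
\]
The third step uses Maclaurin's inequality and the power-mean inequality. The last holds because $\tau^q(1-\tau)^t$ has its unique maximum on $[0,1]$ at $\tau=q/r$. So equality holds throughout, which forces $\tau=q/r$, $a_1=\dots=a_\sigma=\alpha$ and $a_{\sigma+1}=0$.

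Fix $M$ again. At most $|G|/t$ members of $\Qq$ are cells. For any other $Q\in\Qq$, the family $\Ll_Q$ misses a member of $\binom Sq$, and its members not contained in $S$ have total weight $o(1)$. Hence $w_Q\le cE+o(1)$, where $c=1-1/\binom\sigma q<1$. Substituting this in \eqref{eq:master} and taking the same limits gives
\[
\Lambda\le\Lambda\bigl(\xi+(1-\xi)c^{1/\theta}\bigr)^\theta .
\]
Thus $\xi=1$.
\end{proof}

By Lemma~\ref{lem:lower}, the theorem applies to extremal hypergraphs. Therefore
\[
\spex_{r,p}(n,C_k)=(\Lambda+o(1))n^\theta,
\]
which includes Corollary~\ref{cor:main}.

\section{Proof of the exact theorem}\label{sec:exact}

Let $n$ be large, let $\Hh$ attain $\spex_{r,p}(n,C_k)$, and keep the notation $x,S,G,B$. By Theorem~\ref{thm:stability} there are $\Theta(n)$ cells, and they are pairwise disjoint (by Lemma~\ref{lem:kernel} if $t\ge2$). An edge is \emph{exceptional} if it has fewer than $q$ vertices in $S$, or equivalently at least $t+1$ outside vertices. If $t\ge2$, every other edge is a cell edge.

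A \emph{detour} is a Berge path with at least one edge such that all its edges are exceptional, all its base vertices are outside, and its two ends lie in different cells. Its \emph{order} is its number of base vertices. Detours are \emph{independent} if they share no base vertex or edge and all their ends lie in distinct cells.

\begin{lemma}\label{lem:detour}
Suppose that there are $j$ independent detours of total order $w$, where $1\le j\le\sigma$. Then $k\notin[w+j,w+\sigma]$. If $k>2r$, then $k\notin[w+j,w+2s-j]$.
\end{lemma}

\begin{proof}
Let $j\le i\le\sigma$. Arrange $i$ core vertices cyclically, and insert the detours into $j$ different gaps. Join each end of a detour to the neighbouring core vertex by one of its own cell edges. Since $q\ge2$, any two consecutive core vertices can be joined by an edge of an unused cell. This gives a Berge cycle of length $w+i$.

If $k>2r$, then $\sigma=s>q$, so a good vertex can be joined to any two core vertices by distinct cell edges. Taking $i=s$, we can therefore put unused good vertices into any number of the $s-j$ empty gaps. This gives all lengths from $w+s$ to $w+2s-j$.
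\end{proof}

In particular, no detour has order $k-1$. No detour has order $3$ if $k>2r$ or $k<r$. No detour has order $2$ if $k<r$, so in that case all good vertices of an exceptional edge lie in one cell.

\begin{lemma}\label{lem:trace}
There is a constant $C$ such that, for every nonempty set $T$ of outside vertices, at most $C$ exceptional edges $e$ satisfy $T\subseteq e\subseteq T\cup S\cup G$.
\end{lemma}

\begin{proof}
Otherwise these edges contain a sunflower with as many petals as we wish. Its kernel $R$ contains $T$. After removing at most $\sigma$ edges, all petals lie in $G$. A vertex of $T$ and two suitable petals give a detour of order $3$. Hence $r\le k\le2r$, so that $t=1$ and $|S|=q$.

If the petals are single vertices, then $\Hh$ contains $\{S,R\}*k$, where $R\ne S$. Since $k\le2q+2<4q-1$, this contradicts Lemma~\ref{lem:cone}. Otherwise each petal gives a detour of order $2$. For $1\le j\le q$ we then have $j$ independent detours of total order $2j$, and also $j$ of total order $2j+1$. By Lemma~\ref{lem:detour}, $k$ lies in none of the intervals $[3j,2j+q+1]$. But these intervals cover $[3,3q+1]$, which contains $k$.
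\end{proof}

Join two good vertices if they lie in a common cell, or in a common exceptional edge disjoint from $B$. Call the components of the resulting graph \emph{clusters}. Let $N$ be the set of good vertices that lie in an exceptional edge meeting $B$.

\begin{lemma}\label{lem:cluster}
Every cluster has size $O(1)$, and $|N|=O(|B|)$.
\end{lemma}

\begin{proof}
If $t\ge2$, then every exceptional edge meets $B$, so the clusters are the cells. If $t=1$, the graph has bounded degree, by Lemma~\ref{lem:trace} applied to single vertices. A shortest path between two vertices of a cluster is a detour, so every cluster has diameter less than $k-2$. This proves the first assertion.

For the second, repeatedly choose a vertex $g\in N$ whose cell is disjoint from all previously chosen edges, and choose an exceptional edge through $g$ that meets $B$. Call $g$ the \emph{mark} of this edge. We obtain at least $|N|/(rt)$ distinct edges whose marks lie in distinct cells.

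Put $K=2^kC+k$, and suppose that more than $K|B|$ edges were chosen. Repeatedly discard the edges through any bad vertex lying in between $1$ and $K$ of them. A nonempty family remains, in which every covered bad vertex lies in more than $K$ edges. For any set $X$ of at most $k$ bad vertices, Lemma~\ref{lem:trace} shows that at most $2^kC$ of these edges satisfy $e\cap B\subseteq X$. We can therefore greedily build a Berge path with $k-3$ base vertices, all bad. Extend it at each end by an unused edge of the family, ending at the mark of that edge. This is a detour of order $k-1$, a contradiction. Hence $|N|\le rtK|B|$.
\end{proof}

Call a nonempty set $Z$ of outside vertices \emph{closed} if every edge meeting $Z$ is contained in $S\cup Z$.

\begin{lemma}\label{lem:closed}
If $Z$ is closed, then $\sum_{y\in Z}x_y^p=O(|Z|/n)$, and the exceptional edges meeting $Z$ have total weight $O\bigl((|Z|/n)^{1/p}\,|Z|\,n^{-t/p}\bigr)$.
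\end{lemma}

\begin{proof}
Put $\mu=\sum_{y\in Z}x_y^p$; we may assume that $\mu>0$. Let $W_j$ be the total weight of the edges with at least $j$ vertices in $Z$. Multiplying the coordinates in $Z$ by $\mu^{-1/p}\ge1$ gives a vector on $S\cup Z$ of norm at most $2^{1/p}$. Since $\rho_p(\Hh[S\cup Z])=O(|Z|^\theta)$ by Lemma~\ref{lem:local}, we get
\[
W_j=O(|Z|^\theta\mu^{j/p})\qquad(1\le j\le r).
\]
Every edge meeting $Z$ has at least $t$ vertices in $Z$. Multiplying \eqref{eq:eigen} by $x_v$ and summing over $v\in Z$ gives
\[
\rho_p(\Hh)\,\mu\le rW_t=O(|Z|^\theta\mu^{1-\theta}).
\]
As $\rho_p(\Hh)=\Theta(n^\theta)$, it follows that $\mu=O(|Z|/n)$. The second assertion is now the bound on $W_{t+1}$.
\end{proof}

\begin{lemma}\label{lem:bad}
We have $|B|<t$.
\end{lemma}

\begin{proof}
Suppose that $|B|\ge t$. Let $Z$ be the union of $B$ and all clusters meeting $N$. Then $Z$ is closed, and $|Z|=O(|B|)=o(n)$ by Lemma~\ref{lem:cluster} and Theorem~\ref{thm:stability}. By Lemma~\ref{lem:closed}, the exceptional edges meeting $B$ have total weight $o(|B|n^{-t/p})$.

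Form $\Hh'$ as follows. Delete these edges, choose $\lfloor|B|/t\rfloor$ disjoint $t$-subsets of $B$, and add the edges needed to make each of them a cell. Each new cell gains at least one edge. The only edges of $\Hh'$ meeting $B$ are the cell edges of the new cells. In a Berge-$C_k$ of $\Hh'$, we could replace the new cells by old cells that the cycle does not meet, and so obtain a Berge-$C_k$ in $\Hh$. Thus $\Hh'$ is Berge-$C_k$-free.

Fix a small $\varepsilon>0$. Put $x'_b=\max\{x_b,\varepsilon n^{-1/p}\}$ for $b\in B$, and $x'_v=x_v$ for the other vertices. No coordinate decreases, and the core coordinates tend to $\alpha$. Hence, for a constant $c>0$ independent of $\varepsilon$,
\[
P_{\Hh'}(x')\ge\rho_p(\Hh)+(c\varepsilon^t-o(1))|B|n^{-t/p}.
\]
On the other hand, $\Hh$ is extremal and $r\le p$, so
\[
P_{\Hh'}(x')\le\rho_p(\Hh)\Bigl(1+\frac{\varepsilon^p|B|}n\Bigr)^{r/p}
\le\rho_p(\Hh)+O(\varepsilon^p|B|n^{-t/p}).
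\]
Since $p>t$, these inequalities are incompatible when $\varepsilon$ is small and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:p}(i)]
Suppose first that $k<r$. By Lemma~\ref{lem:bad}, the cell edges form a copy of $\Ee_{n,k}^{(r)}$, and $|B|$ is the remainder of $n-k+1$ modulo $t$. All other edges are exceptional. They lie in the bounded set $S\cup B\cup N$, so there are $O(1)$ of them.

Let $e$ be such an edge. It has more than $|B|$ outside vertices, so it contains a good vertex $g$. If $e$ met $S$, then $e$ and $k-1$ cell edges would form a Berge-$C_k$ on $S\cup\{g\}$. Hence $e$ lies in the union of $B$ and one cell, and $|B|\ge r-t=k-1$. This proves the statement for $k<r$.

From now on, let $k\ge r$. Then $t=1$ and $B=\varnothing$, and every exceptional edge gives a detour of order $2$. Let $\Dd$ be the family of exceptional edges. Each cluster is closed and bounded. So Lemma~\ref{lem:closed} gives $x_y=O(n^{-1/p})$ for every outside vertex $y$, and $y$ lies in $O(1)$ members of $\Dd$. Equation \eqref{eq:eigen} now reads $\rho_p(\Hh)x_y^{p-1}=\binom\sigma q\alpha^q+o(1)$. Thus, uniformly in $y\notin S$,
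\[
x_y=(1+o(1))\beta,\qquad\text{where }\beta:=(rn)^{-1/p}.
\]
An $r$-set with $j$ outside vertices therefore has weight $(1+o(1))\alpha^{r-j}\beta^j$.

Let $\Ee$ be any copy of $\Ee_{n,k}^{(r)}$ with core $S$. It contains all non-exceptional edges of $\Hh$, and $P_{\Ee}(x)\le P_{\Hh}(x)$ by extremality. Consequently,
\begin{equation}\label{eq:compare}
\sum_{e\in\Dd}x_e\ \ge\sum_{e\in E(\Ee),\ |e\setminus S|\ge2}x_e .
\end{equation}
Since $x$ is positive, $\Hh$ cannot be a proper subhypergraph of $\Ee$. It thus suffices to find one such copy that contains $\Hh$.

\medskip
\noindent\emph{Case 1: $k\le r+1$, or $k>2r$ is odd.}
Lemma~\ref{lem:detour} excludes a detour of order $2$. Hence $\Dd=\varnothing$, and $\Hh\subseteq\Ee$.

\medskip
\noindent\emph{Case 2: $k>2r$ is even.}
Suppose that two distinct members of $\Dd$ contain distinct outside pairs. They give either one detour of order $3$ or two independent detours of order $2$. Both possibilities contradict Lemma~\ref{lem:detour}, since $k=2s+2$. Hence, if $|\Dd|\ge2$, all members of $\Dd$ have the same outside part, and it is a pair. If $|\Dd|\le1$, then \eqref{eq:compare} shows that $\Dd$ is one edge with exactly two outside vertices. In either event, $\Hh$ lies in a copy of $\Ee$.

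\medskip
In the remaining cases we have $r+2\le k\le2r$ and $|S|=q$. Here we also use \emph{singles}. A single is an outside vertex $u$ together with an exceptional edge $e\ni u$ that meets $S$. In the construction of Lemma~\ref{lem:detour} with all $q$ core vertices, it can occupy a gap next to a vertex of $e\cap S$, using the edges $e$ and $S\cup\{u\}$. If $|e\cap S|=q-1$, it can occupy any gap.

\medskip
\noindent\emph{Case 3: $(r,k)\in\{(3,5),(4,8)\}$.}
Now $k=3q-1$. The right side of \eqref{eq:compare} has order $n\beta^r$, and $n\beta^r/\beta^2\to\infty$ because $p\ge r$. So $|\Dd|\to\infty$, and arbitrarily many clusters contain a detour of order $2$.

If a member of $\Dd$ met $S$, then the resulting single and $q-1$ detours of order $2$ from other clusters would give a Berge cycle of length $q+1+2(q-1)=k$. If two members of $\Dd$ intersected, they would give a detour of order $3$. With $q-2$ detours of order $2$, we would get length $q+3+2(q-2)=k$. Hence the members of $\Dd$ are pairwise disjoint sets of outside vertices, and $\Hh$ lies in a copy of $\Ee$.

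\medskip
\noindent\emph{Case 4: all other pairs $(r,k)$.}
Put $h=k-r$, so that $2\le h\le q+1$. The intervals $[3j,2j+q]$ with $1\le j\le q$ cover every integer in $[3,3q]$ except $3q-1$. We have $k\le2q+2\le3q$, and $k=3q-1$ occurs only in Case 3. By Lemma~\ref{lem:detour}, fewer than $q$ clusters contain a detour of order $2$. Hence $|\Dd|=O(1)$.

Let $\Dd_2$ consist of the members of $\Dd$ with exactly two outside vertices, and let $U$ be the set of outside vertices that they cover. We claim that $|U|\le h$.

Suppose that $|U|>h$. The outside pairs of $\Dd_2$ form a graph on $U$ without isolated vertices. If this graph has a path on three vertices, start with the corresponding detour. Otherwise it is a matching with at least two edges. Then start with two detours of order $2$ if $h\ge3$, and with one such detour and one single from $\Dd_2$ if $h=2$.

Now add vertices of $U$ one at a time until $h+1$ have been used. A new vertex $u$, with an edge $e\in\Dd_2$ through it, becomes a single. The only exception is when $e$ already belongs to a single $u'$, and then $u,u'$ become a detour. We finish with at most $\max\{h-1,2\}\le q$ detours and singles, which use distinct edges. Inserting them into a cyclic order of $S$ gives a Berge cycle of length $q+h+1=k$. This proves the claim.

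Each outside pair lies in at most $q$ members of $\Dd_2$, so $|\Dd_2|\le q\binom h2$. The left side of \eqref{eq:compare} is $(|\Dd_2|+o(1))\alpha^{r-2}\beta^2$, and the right side is $(q\binom h2+o(1))\alpha^{r-2}\beta^2$. Hence $|U|=h$, and $\Dd_2$ contains every $r$-subset of $S\cup U$ with exactly two outside vertices.

Finally, suppose that some $e\in\Dd$ has a vertex $y\notin S\cup U$. If $e$ meets $U$, there is a detour of order $h+1$ that runs through $U$ and ends at $y$. If $e$ misses $U$, it gives a detour of order $2$, which we combine with a detour or single on $h-1$ vertices of $U$. Both alternatives give a Berge cycle of length $q+h+1=k$. Thus every member of $\Dd$ lies in the $(k-1)$-set $S\cup U$, and $\Hh$ lies in a copy of $\Ee$.
\end{proof}

\section{Other forbidden graphs}\label{sec:other}

The method also reduces the asymptotic problem to a finite one for forests, for $K_{2,j}$, and for bipartite theta graphs, among others. In this section $q=r-1$. For a graph $F$, let $\omega_r(F)$ be the supremum of $\sum_{A\in\Ll}x_A$ over all nonnegative $x$ with $\|x\|_r=1$ and all $q$-graphs $\Ll$ for which $\Ll*e(F)$ is Berge-$F$-free.

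\begin{theorem}\label{thm:general}
Let $r\ge3$. Let $F$ be a bipartite graph without isolated vertices such that $F-v_0$ is a forest for some vertex $v_0$. Then only $q$-graphs with a bounded number of edges occur in the definition of $\omega_r(F)$, and
\[
\spex_r(n,F)=\bigl(q^{q/r}\omega_r(F)+o(1)\bigr)n^{q/r}.
\]
\end{theorem}

\begin{proof}
Put $f=|V(F)|$. A Berge-$F$ in $\Ll*m$ involves at most $e(F)$ new vertices. So if $\Ll*e(F)$ is Berge-$F$-free, then so is $\Ll*m$ for every $m$. If $\Ll$ has more than $2^f+f$ edges, we can greedily choose $f$ distinct vertices lying in $f$ distinct edges. Then $\Ll*f$ contains a Berge-$K_{f,f}$, and hence a Berge-$F$. This proves the first assertion. For the lower bound, take an $n$-vertex $\Ll*m$ with $\Ll$ optimal. Scale its vector so that its $r$th powers sum to $q/r$, and give the new vertices the coordinate $(rn)^{-1/r}$.

We recall why $\ex(n,F)=O(n^{3/2})$. In an $n$-vertex bipartite graph of minimum degree $d$, at least $d(d-1)$ edges meet the neighbourhood of a given vertex $v$ and avoid $v$. If $d(d-1)>fn$, these edges contain a subgraph of minimum degree greater than $f$. In it we can embed $F-v_0$ with the neighbours of $v_0$ adjacent to $v$.

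By Lemma~\ref{lem:triples} and \eqref{eq:split}, the estimate \eqref{eq:count} therefore holds for Berge-$F$-free $r$-graphs with the exponent $1/2$ in place of $1/\ell$. Since $1/2<q/r$, the proof of Lemma~\ref{lem:local} applies with $p=r$ and $t=1$. Fix $M$, and put $\tau=\sum_{i\le M}x_i^r$. For all but $O_M(1)$ vertices $y>M$, the family $\{A\in\binom{[M]}q:A\cup\{y\}\in E(\Hh)\}$ occurs at least $e(F)$ times, and so has total weight at most $\omega_r(F)\tau^{q/r}$. H\"older's inequality gives
\[
\rho(\Hh)\le r\,\omega_r(F)\,\tau^{q/r}(1-\tau)^{1/r}n^{q/r}+O(M^{-\delta}n^{q/r})+O_M(1).
\]
Use $r\tau^{q/r}(1-\tau)^{1/r}\le q^{q/r}$, and let first $n$ and then $M$ tend to infinity.
\end{proof}

For example, let $F=K_{2,j}$ with $j\ge\max\{2,r-2\}$. Then $\Ll*e(F)$ is Berge-$F$-free exactly when $\Ll$ has at most one edge. Hence $\spex_r(n,K_{2,j})=(1+o(1))n^{(r-1)/r}$.

The triangle behaves differently, because a Berge-$C_3$-free $3$-graph can have $n^2/8$ edges \cite{Gy}. The next result, together with Corollary~\ref{cor:main}, gives the asymptotics for every cycle length in $3$-graphs. Its proof combines Gy\H{o}ri's passage to a triangle-free graph with Zykov symmetrization.

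\begin{theorem}\label{thm:triangle}
For every $n$ we have $\spex_3(n,C_3)\le2^{1/3}n/3$, with equality when $6\mid n$.
\end{theorem}

\begin{proof}
Let $\Hh$ be Berge-$C_3$-free. No edge has two pairs that also lie in other edges, since this would give a Berge-$C_3$. So we can write each edge as $aby$, where $ay$ and $by$ lie in no other edge. Let $\Gamma$ be the graph formed by all these pairs $ay,by$. The pair $ab$ is not in $\Gamma$, so the sides of a triangle of $\Gamma$ would come from three distinct edges. Thus $\Gamma$ is triangle-free.

Put $g(b,c)=\frac32bc\max\{b,c\}$ and $\lambda=2^{1/3}n/3$. Since $x_ax_b\le(x_a^2+x_b^2)/2$, we have $P_{\Hh}(x)\le\sum_{uv\in E(\Gamma)}g(x_u,x_v)$. If $n_1+n_2=n$ and $b\ge c\ge0$, then the AM--GM inequality and $n_1n_2^2\le4n^3/27$ give
\begin{equation}\label{eq:tri}
\lambda(n_1b^3+n_2c^3)\ge3\lambda\,(n_1/2)^{2/3}n_2^{1/3}b^2c\ge n_1n_2\,g(b,c).
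\end{equation}
By symmetry, the outer inequality also holds when $b<c$.

Choose $u$ to maximize $\pi(u)=\sum_{v\in N_\Gamma(u)}g(x_u,x_v)-\lambda x_u^3$, and let $d$ be its degree in $\Gamma$. Every edge of $\Gamma$ has an end outside $N_\Gamma(u)$. Hence
\[
P_{\Hh}(x)-\lambda\|x\|_3^3\le(n-d)\pi(u)-\lambda\sum_{v\in N_\Gamma(u)}x_v^3 .
\]
The right side is nonpositive if $d=0$. Otherwise it is the average over $v\in N_\Gamma(u)$ of
\[
d(n-d)g(x_u,x_v)-\lambda\bigl((n-d)x_u^3+dx_v^3\bigr),
\]
which is nonpositive by \eqref{eq:tri}. So $\rho(\Hh)\le\lambda$.

If $6\mid n$, take $n/6$ disjoint pairs and $2n/3$ further vertices. Let the edges be all unions of one of the pairs with one further vertex. This $3$-graph is Berge-$C_3$-free. The coordinates $(2/n)^{1/3}$ on the pairs and $(2n)^{-1/3}$ elsewhere form a unit vector with $P_{\Hh}(x)=\lambda$.
\end{proof}

\section{Concluding remarks}

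Below the threshold $p=q\ell$, the unknown Tur\'an number of the Berge cycle does not affect the extremal hypergraph. Theorem~\ref{thm:cover} confines the leading term to a bounded core, and the rest is decided by the detours that the core can accommodate.

Above the threshold we have, in general, only the upper bound of Theorem~\ref{thm:p}(ii). For the adjacency spectral radius this is the range $r>(k-1)\ell$, where the bound reads $\spex_r(n,C_k)=O(n^{1/\ell})$. Since $\rho(\Hh)\ge r\,e(\Hh)/n$, any improvement of this exponent would also improve the Gy\H{o}ri--Lemons bound. We do not know the order of $\spex_r(n,C_k)$ in this range.

We also leave open the boundary case $r=(k-1)\ell$, the triangle for $r\ge4$, and the identity of the $O(1)$ additional edges in Theorem~\ref{thm:main}(ii) when the remainder is at least $k-1$. Finally, our proof gives no useful bound on how large $n$ must be. For graphs, $n$ linear in $k$ suffices \cite{KLSWZ}, and it would be interesting to know whether the same is true for each fixed $r\ge3$.

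\end{document}
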